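\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Coverings by the Hermitian curve]
{On coverings by the Hermitian curve which do not come from automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq 7$ with $p\equiv 3 \pmod 4$ we construct a separable covering of degree $(p^2-1)/8$ of the Fermat quartic by the Hermitian curve over $\F_{p^2}$ that is invariant under no nontrivial automorphism. It is therefore neither Galois nor a composite of Galois coverings. The covering is described explicitly by the representations of $p$ as a sum of six squares.
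\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

A smooth projective curve of genus $g$ over $\F_{q^2}$ is \emph{maximal} if it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve
\[
\CH_q:\quad x^{q+1}+y^{q+1}+z^{q+1}=0,
\]
whose automorphism group is $PGU(3,q)$ for $q>2$. The target of any covering $\CH_q\to\mathcal{C}$ over $\F_{q^2}$ is again maximal, and is called a \emph{subcover} of $\CH_q$. The Galois subcovers, which are the quotients by subgroups of $PGU(3,q)$, have been studied in detail, see for instance \cite{CKT00,GSX00}.

Much less is known about coverings that are not Galois. Giulietti and Korchm\'aros \cite{GK09} found maximal curves that are not subcovers of $\CH_q$, and Beelen, Montanucci and Niemann \cite{BMN26} found one with $q$ prime. For other curves, Garcia and Stichtenoth \cite{GS06}, Duursma and Mak \cite{DM12}, and Giulietti, Montanucci and Zini \cite{GMZ16} excluded Galois coverings only. This leads to the question of whether every covering by the Hermitian curve is explained by automorphisms. The question is of interest for separable coverings whose target has genus at least two.

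Ma and Wang \cite[Theorem B]{MW26b} proved that such a covering is Galois when its degree is at most $q/3$. In larger degree there are subcovers that are not Galois subcovers \cite{MW26a}. An infinite family of them, with $q$ a power of $3$, is obtained by following a Galois covering with a second map, see \cite{BBTZ26} and \cite[\S1.2]{MW26b}. One could still hope that every covering of degree greater than one begins with a Galois step, at least when $q$ is prime. We show that this fails for half of all primes.

Throughout the paper $p\geq 7$ is a prime with $p\equiv 3\pmod 4$. We write $\CH=\CH_p$, and $\CF$ is the Fermat quartic $X^4+Y^4+Z^4=0$, of genus three.

\begin{theorem}\label{mainthm}
There is a separable covering $\phi:\CH\to\CF$ over $\F_{p^2}$, of degree $(p^2-1)/8$, such that the identity is the only automorphism $\sigma$ of $\CH$ with $\phi\circ\sigma=\phi$.
\end{theorem}

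Thus $\phi$ factors through no quotient $\CH/G$ with $G\neq 1$, and in particular it is not a composite of Galois coverings. The Hermitian function field is not Galois over any proper subfield containing $\phi^*\F_{p^2}(\CF)$, so it has a maximal subfield of genus at least three over which it is not Galois. We know of no earlier example of this kind over $\F_{p^2}$.

The covering has an arithmetic description. Identify $\F_{p^2}$ with $\Z[i]/(p)$, and let
\[
S=\{v\in\Z[i]^3:\ \abs{v_1}^2+\abs{v_2}^2+\abs{v_3}^2=p\}.
\]
Since $\abs{a}^2\equiv a^{p+1}\pmod p$, every $v\in S$ reduces to a rational point $[v]$ of $\CH$. For $j\neq k$, let $S_{jk}$ consist of the $v\in S$ with $\abs{v_j}^2\equiv 1$ and $\abs{v_k}^2\equiv 2 \pmod 4$. Let $D_{jk}$ be the sum of the distinct points $[v]$ with $v\in S_{jk}$.

\begin{theorem}\label{thmdiv}
The divisors $D_{23}$, $D_{31}$, $D_{12}$ have degree $(p^2-1)/2$ and are linearly equivalent. There are functions $X,Y\in\F_{p^2}(\CH)$ with
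\[
\divi X=D_{23}-D_{12},\qquad \divi Y=D_{31}-D_{12},\qquad X^4+Y^4+1=0.
\]
The map $\phi=(X:Y:1)$ has the properties stated in Theorem \ref{mainthm}.
\end{theorem}

For the proof we regard $\CH$ as the base of a family of supersingular abelian threefolds with an action of $\Z[i]$. Its generic fibre is a hyperelliptic Jacobian, and $X^4$ is a cross-ratio formed from the branch points. Families of this kind go back to Moret-Bailly \cite{MB81}, Oort \cite{Oo91}, and Li and Oort \cite{LO98}. The one we use is a component of the supersingular locus of a Picard modular surface, as described by Vollaard \cite{Vo10}, see also \cite{dSG16}. The cross-ratio is suggested by the forgetful maps between Deligne--Mostow ball quotients \cite{DeMo86,De11}, and the use of lattice vectors to locate degenerate fibres follows the special cycles of Kudla and Rapoport \cite{KR11}. We construct what we need directly, without Shimura varieties.

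We do not obtain a new curve: $\CF$ is also a Galois subcover of $\CH$, by a different map of degree $(p+1)^2/16$. Nor do we decide whether every large prime $p$ has an $\F_{p^2}$-maximal curve that is not a subcover of $\CH_p$. Theorem \ref{mainthm} shows that in small genus this cannot be settled by proving that all coverings come from automorphisms.

\section{Lattice points on the Hermitian curve}\label{seclat}

Write $\langle v,w\rangle=\sum \bar v_jw_j$, and let $e_1,e_2,e_3$ be the standard basis. The norm of a Gaussian integer is $0$, $1$ or $2$ modulo $4$. Hence $S$ is the disjoint union of the six sets $S_{jk}$ and the set $S_*$ of those $v\in S$ whose three coordinates have odd norm. Let $D_*$ be the sum of the distinct points $[v]$ with $v\in S_*$. Up to a unit,
\begin{equation}\label{eqmod2}
v\equiv e_j+(1+i)e_k \pmod 2\qquad\text{for } v\in S_{jk}.
\end{equation}
Consequently $\langle v,w\rangle$ has odd norm if $v,w$ lie in the same one of the seven sets. It is $1+i$ modulo $2$ if they lie in two different sets among $S_{12},S_{23},S_{31}$, and it is $0$ modulo $2$ if $v\in S_{jk}$ and $w\in S_{kj}$.

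We use three classical formulas of Jacobi and Liouville, see \cite{Wi11}. For our primes $p$, the number of integer representations of $p$ is $20(p^2-1)$ as a sum of six squares, $8(p+1)$ as a sum of four squares, and $4(p+1)$ by the form $a^2+b^2+3c^2+3d^2$.

\begin{lemma}\label{lemdeg}
We have $\deg D_{jk}=(p^2-1)/2$ and $\deg D_*=2(p^2-1)$. The divisors $D_{12},D_{23},D_{31}$ have pairwise disjoint supports.
\end{lemma}

\begin{proof}
In a representation of $p$ by six squares, exactly three are odd. By symmetry each of the $20$ parity patterns occurs $p^2-1$ times. The set $S_{jk}$ accounts for two patterns and $S_*$ for eight.

Let $v,w\in S$ with $[v]=[w]$. The minors $v_jw_k-v_kw_j$ are divisible by $p$, and
\[
\sum_{j<k}\abs{v_jw_k-v_kw_j}^2=p^2-\abs{\langle v,w\rangle}^2 .
\]
If $\langle v,w\rangle\neq 0$, all minors vanish. The vectors of $S$ are primitive, because $p$ is not a norm, so $w$ is then a unit multiple of $v$. Both assertions now follow from the congruences above.
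\end{proof}

Let $\Sigma$ be the support of $D_{12}+D_{23}+D_{31}$.

\begin{lemma}\label{lemlines}
The points of $\CH$ on the lines $x=0$, $y=0$, $z=0$ belong to $D_{23}$, $D_{31}$, $D_{12}$ respectively. The line $y=(1+i)x$ contains $p+1$ points of $\Sigma$.
\end{lemma}

\begin{proof}
Half of the $8(p+1)$ vectors of $S$ with $v_3=0$ lie in $S_{12}$. They give $p+1$ distinct points, hence all points of $\CH$ with $z=0$. The other two axes follow by cyclic permutation.

There are $4(p+1)$ vectors $(u,(1+i)u,w)$ in $S$. From $3\abs{u}^2+\abs{w}^2=p$ we get $(\abs{u}^2,\abs{w}^2)\equiv(1,0)$ or $(2,1)$ modulo $4$. So these vectors lie in $S_{12}\cup S_{31}$, and they give $p+1$ distinct points.
\end{proof}

\section{A family of abelian threefolds over the Hermitian curve}\label{secfam}

From here on we work over $\overline{\F}_p$. Let $E$ be the supersingular elliptic curve $y^2=x^3-x$. Let $\Z[i]$ act on $E$ so that it acts on $\Lie E$ through $\Z[i]/(p)=\F_{p^2}$, and write $[i]$ for the action of $i$. The Frobenius endomorphism $\pi$ satisfies $\pi^2=-p$ and $\pi a=\bar a\pi$ for $a\in\Z[i]$. We identify its kernel with $\alpha_p$. Give $A_0=E^3$ the product polarization $\lambda_0$, and let $\dagger$ denote adjoints with respect to principal polarizations.

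For a vector bundle $V$ on $\CH$, let $\alpha(V)$ be the kernel of the Frobenius map $V\to V^{(p)}$. The functor $\alpha$ is an equivalence from vector bundles to finite flat commutative group schemes killed by Frobenius and Verschiebung, with inverse $\Lie$, see \cite[\S2]{LO98}. Let $B\to B'$ be an isogeny of abelian schemes over $\CH$ with kernel $\alpha(V)$. The Lie complex of $\alpha(V)$ \cite[Chapter VII]{Il72} is represented both by $\Lie B\to\Lie B'$ and by the zero map $V\to V^{(p)}$. Hence
\begin{equation}\label{eqlie}
\deg\Lie B'=\deg\Lie B+(p-1)\deg V.
\end{equation}

Let $L=\CO_{\CH}(-1)\subset\CO_{\CH}^3$ be the tautological line bundle, and let $L^\perp$ be its orthogonal complement for the bilinear form $\sum a_jb_j$. Both have degree $-(p+1)$. Define subgroup schemes of $A_0[p]\times\CH$ by
\[
G_1=\alpha(L^\perp)\subset A_0[\pi]\times\CH,\qquad G_2=\pi^{-1}(\alpha(L)).
\]
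They have orders $p^2$ and $p^4$. The map $\pi$ identifies $A_0[p]/A_0[\pi]$ with $\alpha_p^3$. The Weil pairing between this group and $A_0[\pi]=\alpha_p^3$ is a truncated exponential $\exp(c\sum a_jb_j)$ with $c\neq 0$. So $G_2$ is the annihilator of $G_1$, and $Q=G_2/G_1$ is self-dual.

Frobenius maps $G_2$ onto $\alpha(L)$. This lies in $G_1^{(p)}$, because
\[
x\cdot x^p+y\cdot y^p+z\cdot z^p=0\quad\text{on }\CH .
\]
Thus Frobenius kills $Q$, and by duality so does Verschiebung. We obtain an exact sequence
\[
0\longrightarrow \CO_{\CH}^3/L^\perp\longrightarrow\Lie Q\longrightarrow L\longrightarrow 0,
\]
where $[i]$ acts by $i$ on the left and by $-i$ on the right. Let $Q^-\cong\alpha(L)$ be the subgroup of $Q$ on which $[i]$ acts by $-i$, and let $G\subset G_2$ be its inverse image. Then $G$ is $\Z[i]$-stable of order $p^3$, it meets $A_0[\pi]\times\CH$ in $G_1$, and $\pi(G)=\alpha(L)$. Let
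\[
\rho:A_0\times\CH\longrightarrow\CA=(A_0\times\CH)/G
\]
be the quotient map. It identifies the prime-to-$p$ torsion of $\CA$ with that of $A_0$.

\begin{prop}\label{propfam}
The abelian scheme $\CA$ has an $[i]$-invariant principal polarization $\lambda$ with $\rho^*\lambda=p\lambda_0$. Its Hodge bundle has degree $2(p^2-1)$.
\end{prop}

\begin{proof}
On a fibre of $Q^-$ the Weil pairing has the form $\exp(c'ab)$. Invariance under $[i]$ gives $c'=(-i)^2c'$, so $c'=0$. Hence $G$ is maximal isotropic, and $p\lambda_0$ descends to a principal polarization \cite[\S23]{Mu70}. The isogeny $\rho$ is a composite of two isogenies with kernels $\alpha(L^\perp)$ and $\alpha(L)$. By \eqref{eqlie}, $\deg\Lie\CA=-2(p-1)(p+1)$.
\end{proof}

Let $P$ be a geometric point of $\CH$, possibly generic. An \emph{elliptic factor} of $\CA_P$ is an elliptic curve in $\CA_P$ on which $\lambda$ is principal. If the factor is $[i]$-stable, it has an automorphism of order four. It is then the image of a map $f:E\to\CA_P$ with $f^\dagger f=1$ that is either linear or antilinear over $\Z[i]$. We call the factor \emph{linear} or \emph{antilinear} accordingly. We view $v\in\Z[i]^3$ as a map $E\to A_0$, and put $M_v=\rho(v(E[2]))$.

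\begin{lemma}\label{lemfac}
\textup{(a)} For $v\in S$, the fibre $\CA_{[v]}$ has a linear factor with $2$-torsion subgroup $M_v$. No other fibres have linear factors.

\textup{(b)} A fibre $\CA_P$ has at most one antilinear factor, and has none unless $P$ lies on a coordinate axis.
\end{lemma}

\begin{proof}
The formulas $u=\rho^\dagger f$ and $pf=\rho u$ give a bijection between the maps $f:E\to\CA_P$ with $f^\dagger f=1$ and the maps $u:E\to A_0$ with
\[
u^\dagger u=p,\qquad u(E[p])\subset G_P .
\]

The linear maps with $u^\dagger u=p$ are the maps $u=\bar v$ with $v\in S$. For these, $\pi u(E[p])=v(E[\pi])$ is the line in $\alpha_p^3$ spanned by $v$. So $u(E[p])\subset G_P$ forces $P=[v]$. Conversely let $P=[v]$. Then $u(E[p])$ lies in $G_{2,P}$, and $u(E[\pi])$ lies in $G_{1,P}$ since $\sum \bar v_jv_j=p$. The image of $u(E[p])$ in $Q_P$ is $[i]$-stable and maps isomorphically onto $\alpha(L_P)$, so it equals $Q^-_P$. Hence $u(E[p])\subset G_P$. Since $p$ is odd and $\bar v\equiv v\pmod 2$, we have $f(E[2])=M_v$. This proves (a).

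An antilinear endomorphism of $E$ kills $\Lie E$, so it lies in $\Z[i]\pi$. Up to a unit, an antilinear $u$ with $u^\dagger u=p$ is therefore $e_j\pi$ for some $j$. Then $u(E[p])=e_j(E[\pi])$, which lies in $G_P$ only if the $j$th coordinate of $P$ vanishes. At most one coordinate vanishes at a point of $\CH$, and (b) follows.
\end{proof}

\section{The associated hyperelliptic curve and its degenerations}\label{sechyp}

Let $K=\overline{\F}_p(\CH)$.

\begin{prop}\label{propcurve}
The generic fibre of $\CA$ is the Jacobian of a curve
\[
C:\quad w^2=c\,s(s^2-s_1^2)(s^2-s_2^2)(s^2-s_3^2),\qquad c,s_1,s_2,s_3\in K,
\]
and $[i]$ comes from an automorphism of $C$ lying over $s\mapsto -s$.
\end{prop}

\begin{proof}
A decomposable principally polarized threefold has one or three elliptic factors. Since $[i]^2=-1$, one of them is $[i]$-stable. By Lemma \ref{lemfac} the geometric generic fibre is therefore indecomposable, and so it is a Jacobian \cite{OU73}. For a non-hyperelliptic curve the polarized Jacobian has automorphism group $\mathrm{Aut}(C)\times\{\pm1\}$, in which $-1$ is not a square. So the curve is hyperelliptic. In odd characteristic the Torelli map on the stack of hyperelliptic curves is an immersion \cite{La21}. Hence the curve, its identification with the generic fibre, and the automorphism $[i]$ are defined over $K$.

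All $2$-torsion points are rational over $K$, and therefore so are the eight Weierstrass points. The automorphism $[i]$ induces an involution of $\mathbb{P}^1$. Above a fixed point of this involution, $[i]^2$ acts trivially. Since $[i]^2$ is the hyperelliptic involution, both fixed points are branch points. Moving them to $0$ and $\infty$ gives the equation.
\end{proof}

Put $t_j=s_j^2$, and name the Weierstrass points by their $s$-coordinates. We recall from \cite[Chapter IIIa]{Mu84} that $2$-torsion points correspond to even subsets of $\{0,\infty,\pm s_1,\pm s_2,\pm s_3\}$ modulo complements, and that the Weil pairing is the parity of the intersection. The next lemma is an algebraic form of a special case of Thomae's formula.

\begin{lemma}\label{lemfourth}
For $\{j,k,l\}=\{1,2,3\}$, the ratio $(t_j-t_k)/(t_j-t_l)$ is a fourth power in $K$.
\end{lemma}

\begin{proof}
Let $\Theta\subset\CA$ be the closure of the symmetric divisor formed by the classes $[P_1+P_2-2\infty]$. The sections of $\CA$ of $2$-power order form a divisible torsion group. For such a section $b$, let $\theta(b)\in\mathrm{Pic}(\CH)$ be the class of $b^*\CO(\Theta)\otimes 0^*\CO(-\Theta)$. By the theorem of the cube, $\theta(b+b')-\theta(b)-\theta(b')$ is biadditive. A biadditive map on a divisible torsion group is zero, so $\theta$ is additive. It is also even, so $\theta(2b)=0$ for all $b$. By divisibility, $\theta=0$.

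Let $\epsilon$ be the $2$-torsion point $\{s_j,\infty\}$. The rational function
\[
F([P_1+P_2+P_3-3\infty])=\prod_{n=1}^3\bigl(s_j-s(P_n)\bigr)
\]
on $\CA$ has divisor $2(\Theta+\epsilon)-2\Theta$ plus the pullback of a divisor on $\CH$. Let $b$ and $b'$ be the sections obtained by taking for $\{P_1,P_2,P_3\}$ the triples $\{s_k,-s_k,0\}$ and $\{s_l,-s_l,-s_j\}$. Both triples are nonspecial divisors, so
\[
F(b)=s_j(t_j-t_k),\qquad F(b')=2s_j(t_j-t_l).
\]
The divisor of $w$ shows that $b'=b+\epsilon$. Hence
\[
\divi\bigl(F(b)/F(b')\bigr)=4\,(b'^*\Theta-b^*\Theta).
\]
The divisor in parentheses is principal because $\theta=0$, and constants are fourth powers.
\end{proof}

Since its Jacobian has good reduction everywhere, $C$ has a stable model over $\CH$ with fibres of compact type, and the relative Jacobian of this model is $\CA$. Fix a closed point $P\in\CH$ with valuation $\nu$. Consider the stable reduction at $P$ of $\mathbb{P}^1$ with the eight branch points marked. Each node splits these points into two sets. A splitting into even sets would produce a loop in the fibre of $C$. So every node cuts off a \emph{triple}, and distinct triples are disjoint. A triple gives an elliptic tail in the fibre of $C$. If the tail is attached at a node of thickness $m\geq 1$, then the node below it has thickness $2m$.

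The map $s\mapsto -s$ permutes the triples and preserves thicknesses. A singular fibre therefore has one of the following forms.
\begin{enumerate}
\item[(I)] There is one triple $\{o,s_j,-s_j\}$, with $o\in\{0,\infty\}$. The fibre consists of an elliptic tail and a smooth curve of genus two.
\item[(II)] There are two triples $\{0,s_j,-s_j\}$ and $\{\infty,s_k,-s_k\}$, with $j\neq k$. The fibre is a chain of three elliptic curves, each stable under $[i]$.
\item[(III)] There are two triples $T$ and $-T$, where $T$ contains one point from each pair $\pm s_j$. The fibre is a chain of three elliptic curves. Its tails are exchanged by $[i]$, and its middle component contains $0$ and $\infty$.
\end{enumerate}
Let $B_{o,j}=\sum m_PP$, summed over the points $P$ at which the triple $\{o,s_j,-s_j\}$ occurs, where $m_P$ is the thickness of the node of the corresponding tail. Let $B_*=\sum m_PP$, summed over the points of type (III), where $m_P$ is the common thickness of the two nodes.

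\begin{lemma}\label{lemB}
For $\{j,k,l\}=\{1,2,3\}$ we have
\[
\divi\frac{t_j-t_k}{t_j-t_l}=4\,(B_{\infty,l}-B_{\infty,k}).
\]
Moreover $\sum_{o,j}\deg B_{o,j}+2\deg B_*=7(p^2-1)$.
\end{lemma}

\begin{proof}
For distinct finite branch points $a,b$, the number $\nu(a-b)$ is, up to a constant independent of $a$ and $b$, the total thickness of the nodes that separate both $a$ and $b$ from $\infty$. Apply this to $t_j-t_k=(s_j-s_k)(s_j+s_k)$. A triple containing $0$ contributes nothing. The triple $\{\infty,s_n,-s_n\}$ contributes $4m$ if $n=l$ and nothing otherwise. A pair $T,-T$ contributes $2m$, whatever $j$ and $k$ are. This gives the first formula.

For a stable hyperelliptic family of genus three with fibres of compact type, the Cornalba--Harris equality reads $28\,h=8\,\delta$. Here $h$ is the degree of the Hodge bundle and $\delta$ is the number of nodes counted with thickness (\cite{CH88}, and \cite{Ya04} in positive characteristic). By Proposition \ref{propfam}, $\delta=7(p^2-1)$.
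\end{proof}

We now show that the lattice points account for all the singular fibres.

\begin{prop}\label{propBD}
After renumbering the $s_j$ and replacing $s$ by $1/s$ if necessary,
\[
B_{\infty,1}=D_{23},\qquad B_{\infty,2}=D_{31},\qquad B_{\infty,3}=D_{12}.
\]
\end{prop}

\begin{proof}
A linear factor of $\CA_P$ is an $[i]$-stable elliptic component of the fibre of $C$. It cannot be the middle component in type (II). Indeed, $[i]$ acts trivially on the base, so at each node it acts on the two tangent lines by mutually inverse scalars. If the middle component were linear, both tails would be antilinear, contrary to Lemma \ref{lemfac}(b). So a linear factor is either
\begin{itemize}
\item the tail of a triple $\{o,s_j,-s_j\}$, whose $2$-torsion is the group $N_{o,j}$ of even subsets of that triple, or
\item the middle component in type (III), whose $2$-torsion contains $\{0,\infty\}$.
\end{itemize}
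The element $\{0,\infty\}$ neither lies in $N_{o,j}$ nor is orthogonal to it.

For $v\in S$ the Weil pairing is nondegenerate on $M_v$. The groups $M_v$ and $M_w$ are orthogonal if and only if $\langle v,w\rangle\equiv 0\pmod 2$. By \eqref{eqmod2}, all $v\in S_{jk}$ give the same group $M_v=M_{jk}$. These six groups are distinct, and they differ from the groups $M_v$ with $v\in S_*$.

By Lemma \ref{lemfac}(a), each $M_{jk}$ either is one of the $N_{o,l}$ or contains $\{0,\infty\}$. Suppose that $M_{jk}$ contains $\{0,\infty\}$. Then $M_{kj}$ is orthogonal to $\{0,\infty\}$. So $M_{kj}$ is not one of the $N_{o,l}$, and by nondegeneracy it does not contain $\{0,\infty\}$. This is impossible. Hence the six groups $M_{jk}$ are the six groups $N_{o,l}$.

It follows that if $M_{jk}=N_{o,l}$, then the triple $\{o,s_l,-s_l\}$ occurs at every point of $D_{jk}$, so that $B_{o,l}\geq D_{jk}$. Likewise every point of $D_*$ has type (III), so that $B_*\geq D_*$. By Lemma \ref{lemdeg},
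\[
\sum_{j\neq k}\deg D_{jk}+2\deg D_*=3(p^2-1)+4(p^2-1)=7(p^2-1).
\]
Comparison with Lemma \ref{lemB} shows that all seven inequalities are equalities.

Finally, $N_{o,j}$ and $N_{o',k}$ are orthogonal exactly when $o\neq o'$ and $j\neq k$. So three of these groups that are pairwise non-orthogonal have the same $o$. This applies to $M_{23},M_{31},M_{12}$, and the proposition follows.
\end{proof}

\section{Automorphisms that preserve the lattice points}\label{secaut}

Let $\Gamma$ be the stabilizer of $\Sigma$ in $PGU(3,p)$. It contains the cyclic permutations of the coordinates, and the group $\Delta\cong(\Z/4)^2$ of diagonal transformations whose entries are fourth roots of unity.

\begin{lemma}\label{lemtri}
The group $\Gamma$ preserves the coordinate triangle.
\end{lemma}

\begin{proof}
The group $PSU(3,p)$ is transitive on the $p^3+1$ rational points of $\CH$, while $\abs{\Sigma}=3(p^2-1)/2$. So $\Gamma_0=\Gamma\cap PSU(3,p)$ is a proper subgroup of $PSU(3,p)$. By Mitchell's classification (\cite{Mi11}, see also \cite[Theorem A.10]{HKT08}), a proper subgroup of $PSU(3,p)$, for a prime $p\geq 7$, fixes a point of the plane, preserves a triangle, or embeds in $PGL(2,p)$ or in a group of order $216$, $168$ or $360$.

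The index of $PSU(3,p)$ in $PGU(3,p)$ is odd, so $\Gamma_0$ contains $\Delta$. It also contains the cyclic permutations, and hence fixes no point. The Sylow $2$-subgroups of $PGL(2,p)$ are dihedral, and $16$ divides none of the three orders above. Therefore $\Gamma_0$ preserves a triangle.

Under a homology of order four, every point that is not fixed has an orbit of length four. Such homologies generate $\Delta$, so $\Delta$ fixes each vertex of the triangle. Thus the coordinate triangle is the only triangle preserved by $\Gamma_0$. Since $\Gamma$ normalizes $\Gamma_0$, it preserves this triangle too.
\end{proof}

\begin{lemma}\label{lemsmall}
Let $\zeta^{p+1}=1$, and suppose that the line $y=\zeta(1+i)x$ contains $p+1$ points of $\Sigma$. Then $\zeta\equiv\varepsilon\bar a/a\pmod p$, where $\varepsilon^4=1$, the element $a\in\Z[i]$ is coprime to $\bar a$, and $\abs{a}^6<p^2/2$.
\end{lemma}

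\begin{proof}
At least $4(p+1)$ vectors $v\in S$ satisfy $v_2\equiv\zeta(1+i)v_1\pmod p$. For these, $3\abs{v_1}^2+\abs{v_3}^2\equiv 0\pmod p$, so $v_1$ and $v_3$ are nonzero. For two such vectors $v,w$, the minor $v_1w_2-v_2w_1$ is divisible by $p$ and has absolute value less than $p$, so it vanishes. Hence there is a coprime pair $a,b\in\Z[i]$ such that all these vectors have the form $(ua,ub,v_3)$, where
\[
m\abs{u}^2+\abs{v_3}^2=p,\qquad u\neq 0,\qquad m=\abs{a}^2+\abs{b}^2.
\]

At most $4\sqrt n$ Gaussian integers have a given norm $n\geq 1$. At most $5R$ nonzero Gaussian integers have norm at most $R$: comparing areas gives the bound $3.2R+4\sqrt R$, which suffices for $R\geq 5$, and smaller $R$ are checked directly. Therefore $4(p+1)\leq (5p/m)\cdot 4\sqrt p$, which gives $m<5\sqrt p$. If $m>p/2$, then $u$ is a unit and $4(p+1)\leq 16\sqrt{p/2}$, which is false for $p\geq 7$. So also $m<p/2$.

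Now $b\equiv\zeta(1+i)a$ gives $\abs{b}^2\equiv 2\abs{a}^2\pmod p$. Since $m<p/2$, we get $b\bar b=2a\bar a$. As $a$ and $b$ are coprime, $b=\varepsilon(1+i)\bar a$ for a unit $\varepsilon$, and $a$ is coprime to $\bar a$. Finally $m=3\abs{a}^2$, so that
\[
\abs{a}^6=\frac{m^3}{27}<\frac{25p\cdot p/2}{27}<\frac{p^2}{2}. \qedhere
\]
\end{proof}

\begin{prop}\label{propdiag}
Every diagonal element of $\Gamma$ lies in $\Delta$.
\end{prop}

\begin{proof}
The ratios $\zeta=\beta_2/\beta_1$, for $\mathrm{diag}(\beta_1,\beta_2,\beta_3)\in\Gamma$, form a group of $(p+1)$th roots of unity. By Lemma \ref{lemlines}, each of them satisfies the hypothesis of Lemma \ref{lemsmall}. Fix an expression $\zeta\equiv\varepsilon\bar a/a$ as in that lemma for each $\zeta$, and choose $\zeta$ with $\abs{a}$ maximal. Let $\zeta^2\equiv\varepsilon'\bar c/c$ be the expression for $\zeta^2$, so that $\abs{c}\leq\abs{a}$.

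Put $r=\bar a^2c$. For some unit $\eta$, the number $r-\eta\bar r$ is divisible by $p$. It is also divisible by $1+i$, and its absolute value is at most $2\abs{a}^3<\sqrt2\,p$. So it is zero, that is, $\bar a^2c=\eta a^2\bar c$. Then $a^2$ divides $c$, and $\abs{a}^2\leq\abs{c}\leq\abs{a}$ gives $\abs{a}=1$. Thus every ratio $\beta_2/\beta_1$ is a fourth root of unity. Conjugation by a cyclic permutation gives the same for $\beta_3/\beta_2$.
\end{proof}

\section{Non-Galois coverings by the Hermitian curve}\label{secpf}

Normalize $s$ as in Proposition \ref{propBD}. By Lemma \ref{lemfourth} there are $X,Y\in K$ with
\[
X^4=\frac{t_2-t_3}{t_1-t_2},\qquad Y^4=\frac{t_3-t_1}{t_1-t_2}.
\]
Then $X^4+Y^4+1=0$. By Lemma \ref{lemB} and Proposition \ref{propBD},
\[
\divi X=D_{23}-D_{12},\qquad \divi Y=D_{31}-D_{12}.
\]
The divisor of $X$ is rational over $\F_{p^2}$, so $X$ is a constant multiple of a function defined over $\F_{p^2}$. At a point of $D_{31}$, which is rational, $X$ takes a value whose fourth power is $-1$. This value lies in $\F_{p^2}$, because $8$ divides $p^2-1$. Hence $X$ is defined over $\F_{p^2}$, and in the same way so is $Y$.

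The map $\phi=(X:Y:1):\CH\to\CF$ pulls the three coordinate lines back to $D_{23}$, $D_{31}$, $D_{12}$. Therefore $4\deg\phi=(p^2-1)/2$. Since these divisors are reduced, $\phi$ is unramified at every point of $\Sigma$. In particular it is separable.

Let $\sigma$ be an automorphism of $\CH$ with $\phi\circ\sigma=\phi$. It preserves each of $D_{23},D_{31},D_{12}$, so it lies in $\Gamma$. By Lemma \ref{lemtri} it permutes the coordinate axes. The three divisors are disjoint, so by Lemma \ref{lemlines} it preserves each axis. Thus $\sigma$ is diagonal, and $\sigma\in\Delta$ by Proposition \ref{propdiag}.

If $\sigma\neq 1$, some power of $\sigma$ is an involution in $\Delta$, and this fixes a coordinate axis pointwise. Then $\phi$ is ramified at the points of $\CH$ on that axis. These points lie in $\Sigma$, a contradiction. This proves Theorems \ref{mainthm} and \ref{thmdiv}.

\begin{remark}
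For $p=7$ the Fermat relation can be checked by hand. The divisor $D_{12}$ consists of the eight points with $z=0$ and the sixteen points in the $\Delta$-orbit of $(1:1+i:2)$. Put $(a,b,c)=(x^4,y^4,z^4)$, so that $a^2+b^2+c^2=0$ on $\CH$. The orbit maps to the point $(1:3:2)$ of this conic, where the tangent line is $a+3b+2c=0$. Hence $c(a+3b+2c)^2$ cuts out $4D_{12}$, and its cyclic shifts cut out $4D_{23}$ and $4D_{31}$. Theorem \ref{thmdiv} says that these three forms are linearly dependent on $\CH$. Indeed, in $\F_7[a,b,c]$,
\begin{multline*}
c(a+3b+2c)^2+2a(b+3c+2a)^2+4b(c+3a+2b)^2\\
=(a+2b+4c)(a^2+b^2+c^2).
\end{multline*}
Here $\deg\phi=6$. So the bound $q/3$ in \cite[Theorem B]{MW26b} cannot be replaced by $q-1$, even for prime $q$.
\end{remark}

\begin{remark}
By \cite{DM12}, the ramification divisor of a Galois covering of degree $d$ by $\CH$ has degree equal to a sum of $d-1$ terms from $\{0,1,2,3,p+1,p+2\}$. For $\phi$ this degree is
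\[
(p+1)(p-2)-\frac{p^2-1}{2}=\frac{p-3}{2}\,(p+1),
\]
which is such a sum. Thus $\phi$ passes this numerical test, although its group of automorphisms is trivial.
\end{remark}

\end{document}
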